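\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Y}{\mathbb{Y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\qbin}[2]{\binom{#1}{#2}_{\!q}}
\DeclareMathOperator*{\LIM}{LIM}

\title{Long Swap Operators and the Middle Order\\ in the $q$-Hahn TASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Petrov showed that in the multiparameter $q$-Hahn TASEP two neighboring parameters $\nu_n>\nu_{n+1}$ can be exchanged by a Markov operator which does not depend on time. We study which changes of parameters can be realized in this way. For an arbitrary transposition $\nu_i\leftrightarrow\nu_j$ we give a necessary and sufficient condition, valid for all parameters in $(0,1)$, together with an explicit operator. Most of these long swaps are not compositions of neighboring Markov swaps. For an arbitrary change of the parameter sequence we prove that a combinatorial condition is always necessary, and that it is sufficient when the new parameters do not exceed $q$. On permutations this condition is the middle order, which lies strictly between the weak and the Bruhat orders. The threshold $q$ is sharp, and as the parameters approach $1$ only the weak order survives. We also obtain new Markov intertwiners for the continuous time $q$-TASEP and TASEP.

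\medskip\noindent
\emph{Key words:} $q$-Hahn TASEP; $q$-TASEP; swap operator; intertwining; middle order

\noindent
\emph{Mathematics Subject Classification:} 82C22; 60C05; 60J10; 33D15
\end{abstract}

\section{Introduction}

\subsection{Overview}

Several exactly solvable particle systems on $\mathbb Z$, among them TASEP, the $q$-TASEP \cite{BC} and the $q$-Hahn TASEP \cite{Cor,Pov}, stay solvable when the particles are given individual speed parameters \cite{BP}. For the step initial configuration, the law of the $n$-th particle is then a symmetric function of the first $n$ parameters. A series of works has turned this symmetry into Markov maps:
\begin{itemize}\itemsep=0pt
\item Petrov and Saenz \cite{PS1} treated TASEP by means of Schur processes.
\item Petrov \cite{Pet} found a one-particle \emph{swap operator} for the $q$-Hahn TASEP. It exchanges the parameters of two neighboring particles, provided that the larger parameter is in front.
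\item Petrov and Saenz \cite{PS2} derived swap operators from the Yang--Baxter equation. They extended them to higher spin vertex models, to general initial data, and to whole trajectories. See also \cite[Section 8.2]{Pet2}.
\end{itemize}
All these maps are built from exchanges of neighbors. Finite compositions of Petrov's operators reach exactly the rearrangements which lie below the original one in the weak order. In this paper we ask \emph{which changes of parameters can be produced by a Markov operator at all}. As far as we know, this question has not been addressed before.

\subsection{Changing the parameters of the $q$-Hahn TASEP}

Fix $q\in(0,1)$, and write $(z)_k=(1-z)(1-qz)\cdots(1-q^{k-1}z)$. The $q$-Hahn TASEP is a discrete time Markov chain on configurations $x_1>x_2>\cdots$, started from $x_n=-n$. The particle $x_n$ carries a parameter $u_n\in(0,1)$ (denoted $\nu_n$ in \cite{Pet}), and the $s$-th time step carries a parameter $\gamma_s>1$. The definition is recalled in Section~\ref{sub:model}.

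Call a change $\bu\to\bv$ of the parameter sequence \emph{realizable} if a single Markov operator maps the time $t$ law with parameters $\bu$ to the time $t$ law with parameters $\bv$, for all $t$ and all $\gamma_1,\dots,\gamma_t$. The main theorem of \cite{Pet} states that $u_n\leftrightarrow u_{n+1}$ is realizable if $u_n>u_{n+1}$. We will see that a realizing operator is unique, moves particles only to the left, and intertwines the two dynamics. Hence it works for general initial data as well.

Our first result settles the question for every transposition. For $0<b<a<1$ define $c_*(a,b)$ as follows. If $b\le q$, put $c_*(a,b)=1$. If $b>q$, let $c_*(a,b)$ be the unique root $c\in(a,1)$ of
\begin{equation}\label{eq:cstar}
{}_2\phi_1\bigl(a,b/q;c;q,q/a\bigr)=\sum_{k\ge0}\frac{(a)_k(b/q)_k}{(c)_k(q)_k}\Bigl(\frac qa\Bigr)^k=0 .
\end{equation}

\begin{Theorem}[Theorem \ref{thm:swap} in the text]\label{thm:A}
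Let $i<j$ and $u_i\ne u_j$. The transposition $u_i\leftrightarrow u_j$ is realizable if and only if
\begin{equation}\label{eq:swapcond}
u_i>u_j\qquad\text{and}\qquad u_j\le u_k\le c_*(u_i,u_j)\quad\text{for all } i<k<j .
\end{equation}
The realizing operator moves $x_{j-1},x_{j-2},\dots,x_i$ to the left in this order, with the explicit probabilities \eqref{eq:product}.
\end{Theorem}

For $j=i+1$ this is the theorem of \cite{Pet} together with its converse. The operator is a composition of neighboring Markov swaps only if all the intermediate $u_k$ lie in $[u_j,u_i]$. Condition \eqref{eq:swapcond} also allows $u_k>u_i$, and it imposes no upper bound on $u_k$ when $u_j\le q$.

Next we consider two arbitrary sequences, which need not be permutations of each other. Put
\[
N^{\bu}_m(a)=\#\{i\le m: u_i=a\},\qquad L^{\bu}_m(a)=\#\{i\le m: u_i<a\}.
\]
We write $\bu\succeq\bv$ if for all $m,n\ge0$ and all $a$,
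\begin{equation}\label{eq:order}
N^{\bv}_n(a)>N^{\bu}_m(a)\quad\Longrightarrow\quad L^{\bv}_n(a)\ge L^{\bu}_m(a).
\end{equation}
If the $u_i$ are distinct and $\bv$ is a finite permutation of $\bu$, this says that \emph{for each parameter, the number of smaller parameters in front of it does not decrease}. This is the \emph{middle order} of Bouvel, Ferrari and Tenner \cite{BFT}, which lies strictly between the weak and the Bruhat orders.

\begin{Theorem}[Theorems \ref{thm:suff} and \ref{thm:nec} in the text]\label{thm:B}
If $\bu\to\bv$ is realizable, then $\bu\succeq\bv$. If $v_n\le q$ for all $n$, then $\bu\to\bv$ is realizable if and only if $\bu\succeq\bv$.
\end{Theorem}

The bound $q$ cannot be replaced by any larger number (Remark~\ref{rmk:sharp}). At the other end of the parameter range the answer is different.

\begin{Theorem}[Theorem \ref{thm:weak} in the text]\label{thm:C}
Fix distinct positive numbers $\xi_1,\dots,\xi_N$, and let $u_i=1-\varepsilon/\xi_i$ for $i\le N$. For all sufficiently small $\varepsilon>0$, a permutation of $u_1,\dots,u_N$ is realizable if and only if it is a composition of exchanges of neighbors with the larger parameter in front.
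\end{Theorem}

So the realizable permutations always lie between the weak and the middle orders, and both bounds are attained.

Let us point out two limitations. First, when some $v_n$ exceed $q$ and the change is not a transposition, we do not have a closed criterion in general. We have these two bounds, and the equivalence of realizability with nonnegativity of an explicit matrix (Proposition~\ref{prop:K}). Theorem~\ref{thm:A} shows that in this range the answer depends on the values of the parameters and not only on their order. Second, our impossibility statements use the freedom to vary the $\gamma_s$. For neighboring swaps this freedom is not needed (Remark~\ref{rmk:fixed}).

\subsection{Applications and methods}

The restriction $v_n\le q$ disappears in the continuous time limit. Thus the $q$-TASEP and the usual TASEP with speeds $\mathbf c\succeq\mathbf c'$ are always intertwined by a Markov operator (Corollary~\ref{cor:qtasep}). For example, the speeds $(2,3,1)$ can be turned into $(1,3,2)$, although this puts the speed $3$ in front of the speed $2$.

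The weights of a long swap are terminating ${}_4\phi_3$ series, like the fused vertex weights of \cite{CP}. The use of Watson's transformation to prove nonnegativity of such weights is due to Corwin, Matveev and Petrov \cite{CMP}; see also \cite{BMP,PS2}. We do not claim the case $b\le q$ of the nonnegativity in Proposition~\ref{prop:W} as new. We repeat the argument because the same expansion yields the exact boundary \eqref{eq:cstar}.

The necessity in Theorem~\ref{thm:B} comes from nonnegative eigenfunctions of the dynamics. We remove the poles of their eigenvalues one at a time, an idea borrowed from the classification of positive specializations, in particular from Matveev \cite{Mat}. Theorem~\ref{thm:C} reduces to total nonnegativity of the transition matrix between two Newton bases. That property was characterized by Galvin and Zhang \cite{GZ}, following \cite{GP}. We give a short direct proof of the case that we need.

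\subsection{Outline}

Section~\ref{sec:K} attaches a canonical matrix to each pair of parameter sequences. Section~\ref{sec:long} computes this matrix for a transposition and determines when it is nonnegative. Section~\ref{sec:middle} deals with the middle order and the continuous time limit. Section~\ref{sec:weak} treats parameters close to $1$.

\section{From swap operators to a canonical matrix}\label{sec:K}

In this section we show that there is only one candidate for a realizing operator, so that realizability becomes a question about signs.

\subsection{The $q$-Hahn TASEP and neighboring swaps}\label{sub:model}

We abbreviate $(z_1,\dots,z_r)_k=(z_1)_k\cdots(z_r)_k$ and $\qbin mj=\frac{(q)_m}{(q)_j(q)_{m-j}}$. The $q$-deformed beta-binomial weights are
\[
\varphi_{q,\mu,\nu}(j\mid m)=\mu^j\frac{(\nu/\mu)_j(\mu)_{m-j}}{(\nu)_m}\qbin mj,\qquad 0\le j\le m,
\]
and are zero for other $j$. They sum to one over $j$. For $0<\mu<1$ the same is true of their limit at $m=\infty$. Put
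\[
\Pi_j(z)=\prod_{i=0}^{j-1}(z-q^i),\qquad E_a(z)=\frac{(az)_\infty}{(a)_\infty}.
\]
Then
\begin{equation}\label{eq:phi}
\varphi_{q,\gamma a,a}(j\mid m)=a^j\Pi_j(\gamma)\frac{(\gamma a)_{m-j}}{(a)_m}\qbin mj,\qquad
\varphi_{q,\gamma a,a}(j\mid \infty)=E_a(\gamma)\frac{a^j\Pi_j(\gamma)}{(q)_j},
\end{equation}
and these weights are positive for $1<\gamma<1/a$. We will also use the bounds
\begin{equation}\label{eq:Pi}
R^j(1/R)_\infty\le|\Pi_j(z)|\le R^j(-1/R)_\infty,\qquad |z|=R>1 .
\end{equation}

Encode a configuration by the partition $\lambda_n=x_n+n$. Let $\Y$ be the set of partitions, and $\Y_N$ the set of partitions with at most $N$ nonzero parts. The step configuration is $\varnothing$. A \emph{parameter sequence} is a sequence $\bu$ in $(0,1)$ with $\sup\bu<1$. For $1<\gamma<1/\sup\bu$, one step of the $q$-Hahn TASEP is the stochastic matrix
\[
T^{\bu}_\gamma(\lambda,\mu)=\prod_{n\ge1}\varphi_{q,\gamma u_n,u_n}(\mu_n-\lambda_n\mid\lambda_{n-1}-\lambda_n),\qquad\lambda_0=\infty .
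\]
Matrices act on measures from the right and on functions from the left. The law at time $t$ is
\[
\M^{\bu}_{\vec\gamma}=\delta_\varnothing T^{\bu}_{\gamma_1}\cdots T^{\bu}_{\gamma_t},\qquad\vec\gamma=(\gamma_1,\dots,\gamma_t).
\]
Its support is exactly $\Y_t$, and it depends on $\bu$ only through $u_1,\dots,u_t$.

\begin{Definition}
A stochastic matrix $P$ on $\Y$ \emph{realizes} $\bu\to\bv$ if $\M^{\bu}_{\vec\gamma}P=\M^{\bv}_{\vec\gamma}$ for all $t\ge0$ and all $\gamma_1,\dots,\gamma_t\in\bigl(1,1/\sup(\bu\cup\bv)\bigr)$.
\end{Definition}

For any $a,b\in(0,1)$ let
\begin{equation}\label{eq:r}
r_{a,b}(j\mid m)=\varphi_{q,b/a,b}(j\mid m)=\Bigl(\frac ba\Bigr)^j\frac{(a)_j(b/a)_{m-j}}{(b)_m}\qbin mj .
\end{equation}
Let $R_n(a,b)$ be the matrix on $\Y$ which changes only the $n$-th part, from $\lambda_n$ to $\mu_n$, with weight $r_{a,b}(\mu_n-\lambda_{n+1}\mid\lambda_n-\lambda_{n+1})$. Its rows sum to one. It is the identity if $a=b$, and it has negative entries if $a<b$. Let $s_n$ exchange the $n$-th and $(n+1)$-st entries of a sequence. The following is the one probabilistic input that we take from the literature.

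\begin{Theorem}[{\cite[Theorem 3.8 and Remark 3.5]{Pet}}]\label{thm:Petrov}
If $u_n\ge u_{n+1}$, then $R_n(u_n,u_{n+1})$ is stochastic and realizes $\bu\to s_n\bu$.
\end{Theorem}

\begin{Lemma}\label{lem:group}
We have $\sum_k r_{a,c}(k\mid m)\,r_{c,b}(j\mid k)=r_{a,b}(j\mid m)$. In particular, $R_n(b,a)=R_n(a,b)^{-1}$.
\end{Lemma}

\begin{proof}
By \eqref{eq:r},
\[
r_{a,b}(j\mid m)\qbin jk=\frac{b^k(a)_k}{a^k(b)_k}\qbin mk\, r_{aq^k,bq^k}(j-k\mid m-k).
\]
Summing over $j$, we see that $m\mapsto\qbin mk$ is an eigenfunction of $r_{a,b}$ with eigenvalue $\frac{b^k(a)_k}{a^k(b)_k}$. These functions form a basis on each set $\{0,\dots,M\}$, and the eigenvalues multiply as required.
\end{proof}

\subsection{Uniqueness}

\begin{Lemma}\label{lem:complete}
Let $J\subset(1,1/\sup\bu)$ be a nonempty open interval. If $f$ is a bounded function on $\Y_t$ and $\M^{\bu}_{\vec\gamma}f=0$ for all $\vec\gamma\in J^t$, then $f=0$.
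\end{Lemma}

\begin{proof}
We use induction on $t$, the case $t=0$ being trivial. By the induction hypothesis, $T^{\bu}_\gamma f=0$ on $\Y_{t-1}$ for each $\gamma\in J$. Write elements of $\Y_t$ as $(k,\lambda)$ with $\lambda\in\Y_{t-1}$ and $k\ge\lambda_1$. We show that $f(\cdot,\lambda)=0$ by a second induction on $|\lambda|$.

If $T^{\bu}_\gamma(\lambda,(k,\kappa))>0$, then $\kappa\subseteq\lambda$. So only the terms with $\kappa=\lambda$ remain in the equation $T^{\bu}_\gamma f(\lambda)=0$. After dividing by a common positive factor, it reads
\[
\sum_{j\ge0}\frac{u_1^j\,\Pi_j(\gamma)}{(q)_j}\,f(\lambda_1+j,\lambda)=0,\qquad\gamma\in J .
\]
By \eqref{eq:Pi} the series is holomorphic in $|\gamma|<1/u_1$, so it vanishes in this disc. Substituting $\gamma=1,q,q^2,\dots$ in turn shows that all its coefficients are zero.
\end{proof}

Apply the lemma to columns. If two stochastic matrices act in the same way on $\M^{\bu}_{\vec\gamma}$ for all $\vec\gamma\in J^N$, then their rows indexed by $\Y_N$ coincide. In particular, a realizing matrix is unique.

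\subsection{The canonical matrix}

Call a matrix $A$ on $\Y$ \emph{triangular} if $A(\lambda,\mu)=0$ unless $\mu\subseteq\lambda$. Triangular matrices have finitely supported rows and form an associative algebra. Those with nonzero diagonal entries are invertible.

\begin{Proposition}\label{prop:K}
There are triangular matrices $K_{\bu,\bv}$ with row sums one, indexed by pairs of parameter sequences, with the following properties.
\begin{enumerate}\itemsep=0pt
\item[\rm(a)] $K_{\bu,\bv}K_{\bv,\bw}=K_{\bu,\bw}$, $K_{\bu,\bu}$ is the identity, and $K_{\bu,s_n\bu}=R_n(u_n,u_{n+1})$ for all $\bu$ and $n$.
\item[\rm(b)] The rows of $K_{\bu,\bv}$ indexed by $\Y_N$ depend only on $u_1,\dots,u_N$ and $v_1,\dots,v_N$.
\item[\rm(c)] The change $\bu\to\bv$ is realizable if and only if $K_{\bu,\bv}$ has nonnegative entries. In this case $K_{\bu,\bv}$ is the realizing matrix, and
\begin{equation}\label{eq:intertw}
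T^{\bu}_\gamma K_{\bu,\bv}=K_{\bu,\bv}T^{\bv}_\gamma,\qquad 1<\gamma<1/\sup(\bu\cup\bv).
\end{equation}
\end{enumerate}
\end{Proposition}

By (a) and (b), every block of $K_{\bu,\bv}$ is computed by a finite product of the matrices $R_n$: pass from $(u_1,\dots,u_N,v_1,\dots,v_N)$ to $(v_1,\dots,v_N,u_1,\dots,u_N)$ by any sequence of exchanges of neighbors.

\begin{proof}
Take $\alpha\in[\sup\bu,1)$ and let $\boldsymbol\alpha=(\alpha,\alpha,\dots)$. Start from the sequence consisting of $N$ copies of $\alpha$, then $u_1,\dots,u_N$, then copies of $\alpha$. Move $u_1,\dots,u_N$ to the front one by one. By Theorem~\ref{thm:Petrov} this gives a stochastic triangular matrix with positive diagonal. It maps $\M^{\boldsymbol\alpha}_{\vec\gamma}$ to $\M^{\bu}_{\vec\gamma}$ for $t\le N$, because these laws depend only on the first $N$ parameters.

By Lemma~\ref{lem:complete}, the rows indexed by $\Y_N$ do not change when $N$ is increased. So we obtain an invertible triangular matrix $B^\alpha_{\bu}$ which realizes $\boldsymbol\alpha\to\bu$. Its rows indexed by $\Y_N$ depend only on $\alpha,u_1,\dots,u_N$. For $\sup(\bu\cup\bv)\le\alpha<1$ define
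\[
K_{\bu,\bv}=(B^\alpha_{\bu})^{-1}B^\alpha_{\bv}.
\]
If $\alpha<\beta<1$, uniqueness gives $B^\beta_{\bu}=B^\beta_{\boldsymbol\alpha}B^\alpha_{\bu}$. Hence $K_{\bu,\bv}$ does not depend on $\alpha$. This proves (b) and the first two claims of (a).

For (c), take $\alpha=\sup(\bu\cup\bv)$. If $P$ realizes $\bu\to\bv$, then $B^\alpha_{\bu}P=B^\alpha_{\bv}$ by uniqueness, so $P=K_{\bu,\bv}$. Conversely, if $K_{\bu,\bv}\ge0$, then
\[
\M^{\bu}_{\vec\gamma}K_{\bu,\bv}=\M^{\boldsymbol\alpha}_{\vec\gamma}B^\alpha_{\bu}K_{\bu,\bv}=\M^{\boldsymbol\alpha}_{\vec\gamma}B^\alpha_{\bv}=\M^{\bv}_{\vec\gamma}.
\]
In this case both sides of \eqref{eq:intertw} are stochastic and map $\M^{\bu}_{\vec\gamma}$ to $\M^{\bv}_{\vec\gamma}T^{\bv}_\gamma$. They coincide by Lemma~\ref{lem:complete}.

Finally, the formula for $K_{\bu,s_n\bu}$ follows from (c) and Theorem~\ref{thm:Petrov} if $u_n\ge u_{n+1}$. If $u_n<u_{n+1}$, take inverses and use Lemma~\ref{lem:group}.
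\end{proof}

\begin{Remark}\label{rmk:fixed}
If $u_n<u_{n+1}$, then no stochastic matrix $P$ performs $\bu\to s_n\bu$ at all times, even for one fixed value $\gamma_s\equiv\gamma$. Indeed, considering the time $n-1$ shows that $P$ preserves $\Y_{n-1}$. So at time $n$ the probability of $\Y_{n-1}$ under $s_n\bu$ would be at least that under $\bu$. But Theorem~\ref{thm:Petrov}, applied to $s_n\bu$, gives the strict opposite inequality.
\end{Remark}

\section{Long swap operators}\label{sec:long}

Here we compute the canonical matrix of a transposition and find the signs of its entries.

\subsection{Product formula}

For $a,b,c\in(0,1)$ and $g,d,h\in\mathbb Z_{\ge0}$ define
\begin{equation}\label{eq:W}
W_{a,b,c}(h\mid g,d)=\sum_{k=0}^g r_{a,c}(k\mid g)\,r_{c,b}(h\mid k+d).
\end{equation}
These weights vanish for $h>g+d$ and sum to one over $h$. They describe the jump of a particle which has $g$ empty sites behind it, after the next particle has jumped to the left by $d$. The number $h$ is the new gap between the two particles.

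\begin{Proposition}\label{prop:product}
Let $\bv$ be obtained from $\bu$ by exchanging $a=u_i$ and $b=u_j$, where $i<j$. Then $K_{\bu,\bv}(\lambda,\mu)=0$ unless $\mu_n=\lambda_n$ for all $n\notin\{i,\dots,j-1\}$ and $\mu\subseteq\lambda$. For such $\mu$,
\begin{equation}\label{eq:product}
\begin{split}
K_{\bu,\bv}(\lambda,\mu)={}&r_{a,b}(\mu_{j-1}-\lambda_j\mid\lambda_{j-1}-\lambda_j)\\
&\times\prod_{k=i+1}^{j-1}W_{a,b,u_k}(\mu_{k-1}-\mu_k\mid\lambda_{k-1}-\lambda_k,\ \lambda_k-\mu_k).
\end{split}
\end{equation}
\end{Proposition}

\begin{proof}
We use induction on $j-i$. The case $j=i+1$ is in Proposition~\ref{prop:K}(a). For $j>i+1$ put $c=u_{i+1}$, and factor the change in the positions $i,\dots,j$ as
\[
(a,c,\dots,b)\to(c,a,\dots,b)\to(c,b,\dots,a)\to(b,c,\dots,a).
\]
The first step is $R_i(a,c)$. It replaces the $i$-th part by $\lambda_{i+1}+k$ with weight $r_{a,c}(k\mid\lambda_i-\lambda_{i+1})$. The second step is given by the induction hypothesis, and it neither changes nor depends on the $i$-th part. The third step is $R_i(c,b)$, and it has weight $r_{c,b}(\mu_i-\mu_{i+1}\mid k+\lambda_{i+1}-\mu_{i+1})$. The sum over $k$ is \eqref{eq:W}.
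\end{proof}

\subsection{Signs of the weights}

We first check that $c_*(a,b)$ is well defined for $q<b<a<1$. All terms of \eqref{eq:cstar} with $k\ge1$ are negative. Hence the sum is continuous and strictly decreasing in $c\in(0,1)$, and it tends to $-\infty$ as $c\to1$. At $c=a$ it equals $(b/a)_\infty/(q/a)_\infty>0$ by the $q$-binomial theorem. So there is exactly one root. It lies in $(a,1)$, and the sum is nonnegative exactly when $c\le c_*(a,b)$.

\begin{Proposition}\label{prop:W}
Let $0<b<a<1$ and $0<c<1$. All the weights $W_{a,b,c}(h\mid g,d)$ are nonnegative if and only if $b\le c\le c_*(a,b)$.
\end{Proposition}

We need Watson's transformation \cite[(III.18)]{GR}:
\begin{multline}\label{eq:Watson}
\sum_{k=0}^n\frac{1-Aq^{2k}}{1-A}\,
\frac{(A,B,C,D,E,q^{-n})_k}{(q,Aq/B,Aq/C,Aq/D,Aq/E,Aq^{n+1})_k}\Bigl(\frac{A^2q^{n+2}}{BCDE}\Bigr)^k\\
=\frac{(Aq,Aq/DE)_n}{(Aq/D,Aq/E)_n}\sum_{k=0}^n\frac{(Aq/BC,D,E,q^{-n})_k}{(q,Aq/B,Aq/C,DEq^{-n}/A)_k}\,q^k .
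\end{multline}
Note that its left-hand side is symmetric in $B,C,D,E$.

\begin{proof}[Proof of Proposition \ref{prop:W}]
If $c<b$, then $W_{a,b,c}(0\mid0,1)=(1-b/c)/(1-b)<0$. If $c=b$, then $W_{a,b,c}(h\mid g,d)=r_{a,b}(h-d\mid g)\ge0$. From now on let $a,c\in(b,1)$.

\smallskip\noindent\emph{Step 1. A symmetry.} For $g,h,s\in\mathbb Z_{\ge0}$ put
\[
\Sigma_{a,c}(g,h,s)=\sum_{k=0}^g\Bigl(\frac ca\Bigr)^k\frac{(a)_k}{(q)_k}\,\frac{(c/a)_{g-k}}{(q)_{g-k}}\,\frac{(b/c)_{k+s}}{(q)_{k+s}}\,\frac{(q)_{k+s+h}}{(b)_{k+s+h}} .
\]
Substitute \eqref{eq:r} into \eqref{eq:W}, and for $h\ge d$ shift the summation index by $h-d$. This gives
\begin{equation}\label{eq:WSigma}
W_{a,b,c}(h\mid g,d)=\Bigl(\frac bc\Bigr)^h\frac{(c)_h(q)_g}{(q)_h(c)_g}\times
\begin{cases}
\Sigma_{a,c}(g,h,d-h),& h\le d,\\
(c/a)^{h-d}\,\Sigma_{a',c'}(g+d-h,d,h-d),& d\le h\le g+d,
\end{cases}
\end{equation}
where $a'=b/c$ and $c'=b/a$ again lie in $(b,1)$. So the weights are nonnegative if and only if both $\Sigma_{a,c}$ and $\Sigma_{a',c'}$ are nonnegative on $\mathbb Z_{\ge0}^3$. Moreover, the case $h=d$ shows that
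\begin{equation}\label{eq:szero}
\Sigma_{a,c}(g,h,0)=\Sigma_{a',c'}(g,h,0).
\end{equation}

\smallskip\noindent\emph{Step 2. A very-well-poised form.} The identity $\frac{(x)_{g-k}}{(q)_{g-k}}=\frac{(x)_g}{(q)_g}\frac{(q^{-g})_k}{(q^{1-g}/x)_k}(q/x)^k$ gives
\[
\Sigma_{a,c}(g,h,s)=\frac{(c/a)_g(b/c)_s(q)_{s+h}}{(q)_g(q)_s(b)_{s+h}}
\sum_{k=0}^g\frac{(q^{s+h+1},a,bq^s/c,q^{-g})_k}{(q,bq^{s+h},q^{s+1},q^{1-g}a/c)_k}\,q^k .
\]
Apply \eqref{eq:Watson} with
\[
n=g,\quad A=bq^{s-1},\quad B=q^{-h},\quad C=b/q,\quad D=a,\quad E=bq^s/c .
\]
The factor $(c/a)_g$ cancels. For generic parameters, and then for all of them by continuity, we obtain
\begin{equation}\label{eq:SigmaS}
\Sigma_{a,c}(g,h,s)=\frac{(bq^s/a,c)_g\,(b/c)_s\,(q)_{s+h}}{(bq^s,q)_g\,(q)_s\,(b)_{s+h}}\;S(g,h,s),
\end{equation}
where $S(g,h,s)$ is the left-hand side of \eqref{eq:Watson}. Explicitly,
\begin{equation}\label{eq:S}
S(g,h,s)=1+\sum_{k\ge1}(b/q)_k\,\omega_k\,\rho_k(g)\,\rho_k(h),
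\end{equation}
with
\[
\omega_k=\frac{(1-bq^{s+2k-1})(bq^s)_{k-1}(a,bq^s/c)_k}{(q,q^{s+1},bq^s/a,c)_k}\Bigl(\frac{q^{s+1}c}{a}\Bigr)^k,\qquad
\rho_k(g)=\prod_{i=0}^{k-1}\frac{q^i-q^g}{1-bq^{s+g+i}} .
\]
The prefactor in \eqref{eq:SigmaS} and the numbers $\omega_k$ are positive. Also $\rho_k(g)=0$ for $g<k$. For $g\ge k$ the quantity $\rho_k(g)$ is positive and increasing in $g$, because $x\mapsto(q^i-x)/(1-bq^{s+i}x)$ is decreasing on $[0,1]$.

If $b\le q$, then $(b/q)_k\ge0$, so $\Sigma_{a,c}>0$. The same applies to $\Sigma_{a',c'}$, and the proof is complete in this case.

\smallskip\noindent\emph{Step 3. The case $b>q$.} Now $(b/q)_k<0$ for all $k\ge1$. So $S(g,h,s)$ is nonincreasing in $g$ and in $h$, and its infimum for fixed $s$ is its limit as $g,h\to\infty$. To find this limit, apply \eqref{eq:Watson} again, with $C$ and $E$ exchanged:
\[
S(g,h,s)=\frac{(bq^s,q^{s+1}/a)_g}{(bq^s/a,q^{s+1})_g}\sum_{k=0}^g\frac{(a,b/q)_k}{(c,q)_k}\Bigl(\frac{q^{s+1}}a\Bigr)^k\,
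\frac{(cq^h)_k}{(bq^{s+h})_k}\prod_{i=0}^{k-1}\frac{1-q^{g-i}}{1-q^{g+s-i}/a}.
\]
Since $a>b>q$, the product of the last two factors lies between $0$ and $1/(b,q/a)_\infty$. It tends to $1$ for fixed $k$. By dominated convergence,
\[
\inf_{g,h}S(g,h,s)=\frac{(bq^s,q^{s+1}/a)_\infty}{(bq^s/a,q^{s+1})_\infty}\,F(q^{s+1}/a),\qquad F(z)={}_2\phi_1(a,b/q;c;q,z).
\]
The prefactor is positive, and $F$ is decreasing on $[0,1)$. Therefore the following three statements are equivalent:
\begin{itemize}\itemsep=0pt
\item $\Sigma_{a,c}\ge0$ on $\mathbb Z^3_{\ge0}$;
\item $\Sigma_{a,c}(g,h,0)\ge0$ for all $g,h$;
\item $F(q/a)\ge0$, that is, $c\le c_*(a,b)$.
\end{itemize}
The first two statements are also equivalent for the pair $(a',c')$. By \eqref{eq:szero}, the condition $c\le c_*(a,b)$ is thus equivalent to nonnegativity of both $\Sigma_{a,c}$ and $\Sigma_{a',c'}$.
\end{proof}

\subsection{Arbitrary transpositions}

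\begin{Theorem}[Theorem \ref{thm:A} in Introduction]\label{thm:swap}
Let $i<j$ and $u_i\ne u_j$. The transposition $u_i\leftrightarrow u_j$ is realizable if and only if \eqref{eq:swapcond} holds. In this case it is realized by \eqref{eq:product}.
\end{Theorem}

\begin{proof}
Put $a=u_i$ and $b=u_j$. By Proposition~\ref{prop:K}(c), we must decide when \eqref{eq:product} is nonnegative. Under \eqref{eq:swapcond} all its factors are nonnegative by Proposition~\ref{prop:W}.

Conversely, suppose that \eqref{eq:product} is nonnegative. Summing over $\mu_i,\dots,\mu_{j-2}$, in this order, shows that $r_{a,b}\ge0$. Since $r_{a,b}(0\mid1)=(1-b/a)/(1-b)$, we get $a>b$.

Now fix $k$ with $i<k<j$, and take $\lambda\in\Y_k$. By Lemma~\ref{lem:group} we have $W_{a,b,c}(h\mid g,0)=r_{a,b}(h\mid g)$ for every $c$. So summing \eqref{eq:product} over $\mu_i,\dots,\mu_{k-2}$ gives
\[
r_{a,b}(\mu_k\mid\lambda_k)\,W_{a,b,u_k}(\mu_{k-1}-\mu_k\mid\lambda_{k-1}-\lambda_k,\ \lambda_k-\mu_k)\ge0 .
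\]
The first factor is positive for $0\le\mu_k\le\lambda_k$, and the arguments of the second one can be chosen freely. Proposition~\ref{prop:W} now yields $b\le u_k\le c_*(a,b)$.
\end{proof}

\begin{Remark}\label{rmk:sharp}
By \eqref{eq:S}, the sign of $W_{a,b,c}(1\mid1,1)$ is that of
\[
S(1,1,0)=1-\frac{(b-q)(1-a)(c-b)}{(a-b)(1-c)(1-bq)} .
\]
If $q<a<c<1$ and $b<a$ is close enough to $a$, this is negative. Then $(a,c,b)\to(b,c,a)$ is not realizable, although $(a,c,b)\succeq(b,c,a)$. The three parameters can be taken arbitrarily close to $q$, so the bound in Theorem~\ref{thm:B} is sharp.
\end{Remark}

\section{The middle order}\label{sec:middle}

In this section we prove the two halves of Theorem~\ref{thm:B}, and then pass to continuous time.

\subsection{Compositions of long swaps}

\begin{Theorem}\label{thm:suff}
If $\bu\succeq\bv$ and $v_n\le q$ for all $n$, then $\bu\to\bv$ is realizable.
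\end{Theorem}

\begin{proof}
Fix $N$. It suffices to show that the rows of $K_{\bu,\bv}$ indexed by $\Y_N$ are nonnegative.

We first reduce to permutations. In each of the words $(u_1,\dots,u_N)$ and $(v_1,\dots,v_N)$, replace the $k$-th occurrence of a value $a$ by the \emph{letter} $(a,k)$. Order the letters lexicographically, and consider the set of letters that occur in at least one of the two words. Extend the first word to a permutation $\tilde u$ of this set by appending the missing letters in decreasing order. Extend the second word to a permutation $\tilde v$ by appending the missing letters in increasing order. We view such permutations as parameter sequences by forgetting the labels and attaching a fixed common tail. By Proposition~\ref{prop:K}(b), it is enough to prove that $K_{\tilde u,\tilde v}\ge0$.

For a permutation $w$ and a letter $x$, let $e_x(w)$ be the number of smaller letters to the left of $x$ in $w$. These numbers determine $w$. We claim that
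\begin{equation}\label{eq:e}
e_x(\tilde u)\le e_x(\tilde v)\qquad\text{for all }x.
\end{equation}
If $x$ was appended to $\tilde v$, then all smaller letters precede it there, and \eqref{eq:e} is clear. Otherwise $x=(a,k)$ has a position $n\le N$ in $\tilde v$, and $e_x(\tilde v)=L^{\bv}_n(a)+k-1$. Let $m$ be the number of the first $N$ letters of $\tilde u$ that precede $x$. Then $N^{\bu}_m(a)\le k-1<N^{\bv}_n(a)$ and $e_x(\tilde u)=L^{\bu}_m(a)+N^{\bu}_m(a)$. So \eqref{eq:e} follows from \eqref{eq:order}.

We now go from $\tilde u$ to $\tilde v$ along covering relations of the middle order \cite{BFT}. Suppose that $w\ne\tilde v$ and $e_x(w)\le e_x(\tilde v)$ for all $x$. Let $x$ be the largest letter for which the inequality is strict. Then some smaller letter stands to the right of $x$ in $w$, and we let $y$ be the nearest one. All letters between $x$ and $y$ are larger than $x$. Hence exchanging $x$ and $y$ increases $e_x$ by one and preserves all the other $e_z$. Repeating this move, we reach $\tilde v$.

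It remains to check that each move is realizable. If $x$ and $y$ have the same value, there is nothing to do. If the value of $x$ is at most $q$, then so is the value of $y$, and Theorem~\ref{thm:swap} applies with $c_*=1$. If the value of $x$ exceeds $q$, then every letter $z>x$ was appended to $\tilde v$. By the choice of $x$ we have $e_z(w)=e_z(\tilde v)$, so in $w$ the letter $z$ stands to the right of all smaller letters, including $y$. Thus $x$ and $y$ are neighbors, and Theorem~\ref{thm:Petrov} applies.
\end{proof}

\subsection{Nonnegative eigenfunctions}

Fix $\alpha\in(0,1)$ and let $J=(1,1/\alpha)$. In this subsection all parameter sequences are bounded by $\alpha$. For a finitely supported function $\chi\colon(0,\alpha]\to\mathbb Z$ put
\[
\Psi_\chi(z)=\prod_aE_a(z)^{-\chi(a)}.
\]
We write $\delta_a$ for the indicator function of the point $a$.

\begin{Definition}
We say that $\chi$ is \emph{attainable for} $\bw$ if there is a function $f\colon\Y\to[0,\infty)$ such that $f(\varnothing)=1$ and $T^{\bw}_\gamma f=\Psi_\chi(\gamma)f$ for all $\gamma\in J$.
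\end{Definition}

\begin{Lemma}\label{lem:attain}
{\rm(a)} If $\bw\to\bw'$ is realizable and $\chi$ is attainable for $\bw'$, then $\chi$ is attainable for $\bw$.

{\rm(b)} For every $n\ge1$, the function $(n-1)\delta_\alpha-\delta_{w_1}-\dots-\delta_{w_n}$ is attainable for $\bw$.
\end{Lemma}

\begin{proof}
For (a), apply $K_{\bw,\bw'}$ to the eigenfunction and use \eqref{eq:intertw}.

For (b) we use induction on $n$. If $n=1$, take the indicator function of $\varnothing$. Let $n\ge2$. The induction hypothesis shows that $\chi'=(n-2)\delta_\alpha-\delta_{w_2}-\dots-\delta_{w_n}$ is attainable for $(w_2,\dots,w_n,\alpha,w_{n+1},\dots)$. By (a) and Theorem~\ref{thm:Petrov}, it is attainable for $\bw'=(\alpha,w_2,w_3,\dots)$, with some eigenfunction $f'$. By \eqref{eq:phi},
\[
T^{\bw}_\gamma(\lambda,\mu)\,(\alpha/w_1)^{\mu_1}=\frac{E_{w_1}(\gamma)}{E_\alpha(\gamma)}\,(\alpha/w_1)^{\lambda_1}\,T^{\bw'}_\gamma(\lambda,\mu).
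\]
So the function $(\alpha/w_1)^{\lambda_1}f'(\lambda)$ shows that $\chi'+\delta_\alpha-\delta_{w_1}$ is attainable for $\bw$.
\end{proof}

The next lemma is the main step. We send the first particle to infinity, and this removes the pole of the eigenvalue which is nearest to the origin.

\begin{Lemma}\label{lem:pole}
Let $\chi$ be attainable for $\bw$, and suppose that $\chi^+=\chi+\delta_{w_1}$ is not identically zero. Let $p$ be the largest point of the support of $\chi^+$. Then $\chi^+(p)>0$, and $\chi^+-\delta_p$ is attainable for $\bar\bw=(w_2,w_3,\dots)$.
\end{Lemma}

\begin{proof}
Let $f$ be the eigenfunction. Write $f(j)$ for its value at the one-part partition $(j)$.

\smallskip\noindent\emph{Step 1. One-part partitions.} By \eqref{eq:phi}, the eigenvalue equation at $\varnothing$ reads
\begin{equation}\label{eq:Newton}
\sum_{j\ge0}b_j\Pi_j(z)=\Psi_{\chi^+}(z),\qquad b_j=\frac{w_1^jf(j)}{(q)_j}\ge0,
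\end{equation}
for $z\in J$. By \eqref{eq:Pi}, the series converges locally uniformly in $|z|<1/\alpha$, and so \eqref{eq:Newton} holds in this disc. Integrating term by term, we get
\[
b_j=\frac1{2\pi\mathbf i}\oint_{|z|=R_0}\frac{\Psi_{\chi^+}(z)\,dz}{\Pi_{j+1}(z)},\qquad R_0\in J .
\]
The function $\Psi_{\chi^+}$ is meromorphic in $\mathbb C$. Choose $R>1/p$ so that $1/p$ is its only zero or pole in $|z|\le R$. It is a pole of order $\chi^+(p)$ if $\chi^+(p)>0$, and a zero otherwise.

Suppose that $\chi^+(p)<0$. Moving the contour to $|z|=R$ gives $b_j=O(R^{-j})$. Then \eqref{eq:Newton} holds for $|z|<R$. At $z=1/p$ its right-hand side is zero, while its left-hand side is at least $b_0=1$. This is a contradiction.

So $d=\chi^+(p)>0$, and moving the contour picks up a residue at $1/p$. We have $\Pi_{j+1}(z)=z^{j+1}(1/z)_{j+1}$, and near $1/p$ the second factor converges uniformly to a holomorphic function without zeros. Hence $b_j\sim Cj^{d-1}p^j$ with $C\ne0$. Therefore $f(j)>0$ for large $j$, and
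\begin{equation}\label{eq:ratio}
\lim_{j\to\infty}\frac{f(j+1)}{f(j)}=\frac p{w_1}.
\end{equation}

\smallskip\noindent\emph{Step 2. A Harnack inequality.} Fix a partition $\kappa$ with $\ell$ nonzero parts, and for large $j$ put $F_j(\kappa)=f(j,\kappa)/f(j)$. We claim that this sequence is bounded. Fix $\gamma\in J$. By \eqref{eq:phi},
\[
\varphi_{q,\gamma a,a}(i\mid m)\ge a^i\Pi_i(\gamma)(\gamma a)_\infty,\qquad i\le m\le\infty .
\]
So the probability of the path $(j)\to(j,\kappa_1)\to\dots\to(j,\kappa)$ is bounded below by some $c>0$ which does not depend on $j$. This gives $\Psi_\chi(\gamma)^\ell f(j)\ge c\,f(j,\kappa)$, as claimed.

Let $\LIM$ be a Banach limit, that is, a positive shift-invariant linear extension of the limit to bounded sequences. Define
\[
\tilde f(\kappa)=\LIM_{j}F_j(\kappa).
\]
Then $\tilde f\ge0$ and $\tilde f(\varnothing)=1$.

\smallskip\noindent\emph{Step 3. Passing to the limit.} The eigenvalue equation at $(j,\kappa)$ is
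\begin{equation}\label{eq:eig}
\Psi_\chi(\gamma)F_j(\kappa)=\sum_{i\ge0}\sum_{\kappa'}T^{\bw}_\gamma\bigl((j,\kappa),(j+i,\kappa')\bigr)\,\frac{f(j+i)}{f(j)}\,F_{j+i}(\kappa').
\end{equation}
Choose $\gamma'\in J$ with $\gamma'>\gamma$. By \eqref{eq:phi},
\[
\varphi_{q,\gamma a,a}(i\mid m)\le\frac{(\gamma/\gamma')^i}{(\gamma'a)_\infty}\,\varphi_{q,\gamma'a,a}(i\mid m).
\]
At most $\ell+2$ particles of $(j,\kappa)$ can move. Comparing with \eqref{eq:eig} for $\gamma'$, we see that the terms with $i+|\kappa'|-|\kappa|>D$ contribute at most
\[
(\gamma'\alpha)_\infty^{-\ell-2}\,(\gamma/\gamma')^D\,\Psi_\chi(\gamma')\sup_jF_j(\kappa).
\]
This tends to zero as $D\to\infty$, uniformly in $j$.

Only finitely many terms remain. In each of them the transition probability converges to $\varphi_{q,\gamma w_1,w_1}(i\mid\infty)\,T^{\bar\bw}_\gamma(\kappa,\kappa')$ as $j\to\infty$. Apply $\LIM$ to \eqref{eq:eig}, use \eqref{eq:ratio} and shift invariance, and let $D\to\infty$. We obtain
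\[
\Psi_\chi(\gamma)\tilde f(\kappa)=\sum_{i\ge0}\varphi_{q,\gamma w_1,w_1}(i\mid\infty)\Bigl(\frac p{w_1}\Bigr)^i\cdot T^{\bar\bw}_\gamma\tilde f(\kappa)=\frac{E_{w_1}(\gamma)}{E_p(\gamma)}\,T^{\bar\bw}_\gamma\tilde f(\kappa).
\]
Thus $\tilde f$ is an eigenfunction of $T^{\bar\bw}_\gamma$ with eigenvalue $\Psi_{\chi^+-\delta_p}(\gamma)$.
\end{proof}

\subsection{Necessity of the middle order}

\begin{Theorem}\label{thm:nec}
For any parameter sequences, if $\bu\to\bv$ is realizable, then $\bu\succeq\bv$.
\end{Theorem}

\begin{proof}
Suppose that \eqref{eq:order} fails for some $(m,n,a)$, and choose such a triple with $n$ minimal. Thus $N^{\bv}_n(a)>N^{\bu}_m(a)$ and
\begin{equation}\label{eq:viol}
L^{\bv}_n(a)<L^{\bu}_m(a).
\end{equation}
Since $(m,n-1,a)$ does not violate \eqref{eq:order}, we have $v_n=a$ and $N^{\bv}_n(a)=N^{\bu}_m(a)+1$. We claim that also
\begin{equation}\label{eq:above}
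N^{\bv}_n(b)\le N^{\bu}_m(b)\qquad\text{for all }b>a .
\end{equation}
Otherwise take the smallest $b>a$ for which this fails. By minimality of $n$, we have $L^{\bv}_{n-1}(b)\ge L^{\bu}_m(b)$. Subtracting the inequalities $N^{\bv}_{n-1}(c)\le N^{\bu}_m(c)$ for $c\in[a,b)$, we get $L^{\bv}_{n-1}(a)\ge L^{\bu}_m(a)$. This contradicts \eqref{eq:viol}.

Now take $\alpha\in(\sup(\bu\cup\bv),1)$. By Lemma~\ref{lem:attain}, the function
\[
\chi_0=(n-1)\delta_\alpha-\delta_{v_1}-\dots-\delta_{v_n}
\]
is attainable for $\bv$, and hence for $\bu$. Apply Lemma~\ref{lem:pole} $m$ times. This produces functions
\[
\chi_k=\chi_{k-1}+\delta_{u_k}-\delta_{p_k},\qquad k=1,\dots,m,
\]
where $\chi_k$ is attainable for $(u_{k+1},u_{k+2},\dots)$. At each step the value of $\chi_{k-1}+\delta_{u_k}$ at $a$ is at most $N^{\bu}_m(a)-N^{\bv}_n(a)=-1$. So the lemma does apply, and $p_k>a$.

Consequently $\chi_m(a)=-1$ and $\sum_{b<a}\chi_m(b)=L^{\bu}_m(a)-L^{\bv}_n(a)$. Moreover, $\chi_m(b)\ge0$ for all $b>a$. If $b$ is not one of the $p_k$, this follows from \eqref{eq:above}. If it is, then the value at $b$ is nonnegative right after the last step with $p_k=b$, and it does not decrease later.

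Finally, $\sum_b\chi_m(b)=\sum_b\chi_0(b)=-1$. Hence $L^{\bu}_m(a)-L^{\bv}_n(a)\le0$, which contradicts \eqref{eq:viol}.
\end{proof}

\subsection{Corollary. Continuous time $q$-TASEP and TASEP}

Let $\mathbf c$ be a bounded sequence of positive speeds. In the continuous time $q$-TASEP, the part $\lambda_n$ increases by one at rate $c_n(1-q^{\lambda_{n-1}-\lambda_n})$. The case $q=0$, with $0^0=1$, is the usual TASEP. Denote the transition semigroup by $\mathcal T^{\mathbf c}(\tau)$.

\begin{Corollary}\label{cor:qtasep}
Let $0\le q<1$, and let $\mathbf c\succeq\mathbf c'$ be bounded positive sequences. Then there is a stochastic triangular matrix $P$ such that $\mathcal T^{\mathbf c}(\tau)P=P\,\mathcal T^{\mathbf c'}(\tau)$ for all $\tau\ge0$.
\end{Corollary}

\begin{proof}
Let $q>0$. For small $\varepsilon$, the matrix $K_{\varepsilon\mathbf c,\varepsilon\mathbf c'}$ is stochastic by Theorem~\ref{thm:suff}. Its rows have finite supports which are bounded independently of $\varepsilon$. So along a subsequence $\varepsilon\to0$ it converges entrywise to a stochastic triangular matrix $P$.

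Take $\gamma=2-q$. By \eqref{eq:phi}, entrywise $T^{\varepsilon\mathbf c}_\gamma=I+\varepsilon\mathsf T^{\mathbf c}+O(\varepsilon^2)$, where $\mathsf T^{\mathbf c}$ is the generator of the $q$-TASEP. Only finitely many states lie between two given partitions, so $(T^{\varepsilon\mathbf c}_\gamma)^{\lfloor\tau/\varepsilon\rfloor}\to\mathcal T^{\mathbf c}(\tau)$ entrywise. The limit is stochastic, because $\lambda_1$ is a Poisson process and at most $\lambda_1+1$ particles can move. Hence the rows converge in $\ell^1$, and we can pass to the limit in the iterates of \eqref{eq:intertw}. The case $q=0$ follows by letting $q\to0$ in the same way.
\end{proof}

\section{Parameters close to one}\label{sec:weak}

As the parameters approach $1$, the swap operators degenerate into coalescing random walks. We use this to show that only the weak order survives.

\begin{Theorem}[Theorem \ref{thm:C} in Introduction]\label{thm:weak}
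Let $\xi_1,\dots,\xi_N$ be distinct positive numbers, and let $\eta_1,\dots,\eta_N$ be a rearrangement of them. Put $u_i=1-\varepsilon/\xi_i$ and $v_i=1-\varepsilon/\eta_i$ for $i\le N$, and let $u_i=v_i$ for $i>N$. For all sufficiently small $\varepsilon>0$, the change $\bu\to\bv$ is realizable if and only if $\eta$ can be obtained from $\xi$ by exchanges of neighbors with the larger entry on the left.
\end{Theorem}

\begin{proof}
The condition is sufficient by Theorem~\ref{thm:Petrov}. Suppose that it fails. By the description of the weak order through inversion sets \cite[Proposition 3.1.3]{BB}, there are two entries $x<y$ such that $x$ precedes $y$ in $\xi$, while $y$ precedes $x$ in $\eta$. We will show that $K_{\bu,\bv}$ has an entry with a negative limit as $\varepsilon\to0$.

\smallskip\noindent\emph{Step 1. The limit.} Let $a=1-\varepsilon/\zeta$, $b=1-\varepsilon/\zeta'$ and $m\ge1$. By \eqref{eq:r},
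\[
r_{a,b}(m\mid m)\to\zeta'/\zeta,\qquad r_{a,b}(0\mid m)\to1-\zeta'/\zeta,
\]
and all the other weights tend to zero. The difference $\lambda_n-\lambda_{n+1}$ is the number of columns of length $n$ in the diagram of $\lambda$. So the limit of $R_n(a,b)$ shortens all these columns by one, simultaneously, with weight $1-\zeta'/\zeta$. It leaves them unchanged with weight $\zeta'/\zeta$. By Proposition~\ref{prop:K}(a), the matrix $K_{\bu,\bv}$ converges entrywise to a finite product $K^0$ of such limits.

Fix $k\ge1$. Describe a partition in $\Y_N$ with $\lambda_1\le k$ by its $k$ column lengths, with zeros allowed. Columns of equal length stay equal under each factor. Hence the restriction of $K^0$ to partitions with $k$ distinct column lengths is the product of the restrictions of the factors.

Each restricted factor is the matrix of $k\times k$ minors of the corresponding bidiagonal matrix for $k=1$. This is seen directly by considering whether $n$ and $n-1$ occur among the lengths. Let $M(m,n)$, $0\le m,n\le N$, be the restriction of $K^0$ for $k=1$. By the Cauchy--Binet formula, every minor of $M$ is an entry of $K^0$.

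\smallskip\noindent\emph{Step 2. Minors of $M$.} Put $P_m(z)=\prod_{i\le m}(z+\xi_i)$ and $Q_n(z)=\prod_{j\le n}(z+\eta_j)$. Applying the identity
\[
1+\frac z\zeta=\frac{\zeta'}\zeta\Bigl(1+\frac z{\zeta'}\Bigr)+\Bigl(1-\frac{\zeta'}\zeta\Bigr)
\]
to each factor of $K^0$, we find that $P_m(z)/P_m(0)=\sum_nM(m,n)\,Q_n(z)/Q_n(0)$. So, up to positive factors in rows and columns, $M(m,n)$ for $n<N$ equals
\[
C(m,n)=\frac1{2\pi\mathbf i}\oint\frac{P_m(z)}{Q_{n+1}(z)}\,dz,
\]
where the contour is a large circle. For $1\le m,n\le N$ define
\[
X_{m,n}=\{\xi_1,\dots,\xi_m\}\setminus\{\eta_1,\dots,\eta_n\},\qquad
Y_{m,n}=\{\eta_1,\dots,\eta_n\}\setminus\{\xi_1,\dots,\xi_m\}.
\]
Suppose that $k=|Y_{m,n}|\ge1$, and note that $k\le\min(n,N-m)$. Consider the minor of $C$ with rows $m,\dots,m+k-1$ and columns $n-k,\dots,n-1$. Unitriangular row and column operations turn it into
\begin{equation}\label{eq:minor}
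\det\left[\frac1{2\pi\mathbf i}\oint z^{\,i+k-1-j}\,\frac{P_m(z)}{Q_n(z)}\,dz\right]_{i,j=0}^{k-1}=\prod_{x\in X_{m,n}}\ \prod_{y\in Y_{m,n}}(x-y).
\end{equation}
To verify \eqref{eq:minor}, observe that $P_m/Q_n$ has $k$ simple poles $z=-y$, $y\in Y_{m,n}$. The residue at $-y$ is $\prod_{x\in X_{m,n}}(x-y)\big/\prod_{y'\in Y_{m,n}\setminus\{y\}}(y'-y)$. The determinant equals the product of the residues times $(-1)^{\binom k2}\prod_{y<y'}(y'-y)^2$, and the latter factor cancels the denominators.

\smallskip\noindent\emph{Step 3. A negative minor.} Take the pair $x<y$ from the beginning of the proof. If $x=\xi_m$ and $y=\eta_n$, then $x\in X_{m,n}$ and $y\in Y_{m,n}$. So the product \eqref{eq:minor} has a negative factor for some $(m,n)$. Choose such $(m,n)$ with $m+n$ minimal.

A negative factor $\xi_i-\eta_j$ for $(m,n)$ is also a factor for $(i,j)$. By minimality, $(i,j)=(m,n)$. So exactly one factor is negative, and none is zero. Thus $K^0$ has a negative entry. The same is true of $K_{\bu,\bv}$ for small $\varepsilon$, and Proposition~\ref{prop:K}(c) completes the proof.
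\end{proof}

\end{document}
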